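\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Rates of decay for the last iterate]{Rates of decay for the last iterate of random projections and stochastic gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a point of a Hilbert space is projected successively onto randomly sampled convex sets with a common point, the mean square residual is $O(n^{-1})$ on average over the first $n$ iterates. The last-iterate problem asks for the best dimension-free rate at the $n$th iterate itself. We determine this rate exactly for affine sets and up to one logarithm in general. For affine sets, and so for the randomised Kaczmarz method, the rate is $n^{-1}$. For arbitrary closed convex sets it is $O(n^{-1}\log(n)^2)$, and a construction using polytopes shows that it is no better than $n^{-1}\log(n)$. These results hold for sampling with or without replacement. The upper bounds extend to stochastic gradient descent on smooth convex functions with any stable constant step size, where they remove the polynomial loss from earlier estimates.
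\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The starting point for the analysis of random projection methods is the following classical estimate.

\begin{thm}\label{thm:classical}
Let $C_1,C_2,\dots$ be random closed convex subsets of a Hilbert space, all containing a point $x_*$. Given $x_0$, let $x_k$ be the metric projection of $x_{k-1}$ onto $C_k$ for $k\ge1$. Then
$$\sum_{k=0}^\infty\EE\dist(x_k,C_{k+1})^2\le\|x_0-x_*\|^2.$$
\end{thm}

Indeed, the $k$th term is at most $\EE\|x_k-x_*\|^2-\EE\|x_{k+1}-x_*\|^2$. If the sets are independent and identically distributed, this term measures how far $x_k$ is from satisfying a typical constraint. Hyperplanes give the randomised Kaczmarz method \cite{SV09}, affine subspaces give a basic model of continual learning \cite{EMWSS22}, and general convex sets arise in feasibility problems \cite{Ned10}. Theorem~\ref{thm:classical} shows that the average of the first $n$ terms is $O(n^{-1})$, regardless of dimension or conditioning. The terms need not decrease, however, and what the method actually returns is $x_n$. The \emph{last-iterate problem} is to find the best universal bound for the $n$th term.

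For linear subspaces this is a question about rates in the Katznelson-Tzafriri theorem. If $P$ is the orthogonal projection onto $C_1$ and $\Phi(S)=\EE[PSP]$, then the $n$th term equals $\langle Sx_0,x_0\rangle$ for $S=\Phi^n(\mathrm{id}-\Phi)(I)$. For products of projections in a fixed cyclic order, the corresponding link was studied in \cite{BS16}.

It is natural to pose the problem more generally. Let $X$ be a separable real Hilbert space and let $f_1,f_2,\dots$ be random differentiable convex functions on $X$ with $\beta$-Lipschitz gradients. Fix $x_0,x_*\in X$ and a step size $\eta>0$ such that $\kappa=\eta\beta<2$. Stochastic gradient descent is the iteration
\begin{equation}\label{eq:sgd}
x_k=x_{k-1}-\eta\nabla f_k(x_{k-1}),\quad k\ge1.
\end{equation}
We normalise so that $f_k(x_*)=0$, we let $D=\|x_0-x_*\|$ and $\sigma^2=\EE\|\nabla f_1(x_*)\|^2$, and we assume throughout that one of the following holds.
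\begin{enumerate}[(A)]
\item The sequence $(f_k)$ is exchangeable and $\sigma=0$.
\item The functions $f_k$ are independent and identically distributed, $\sigma<\infty$ and $\EE\nabla f_1(x_*)=0$.
\end{enumerate}
The quantities to be estimated are
$$F_n=\EE f_{n+1}(x_n)\quad\mbox{and}\quad G_n=\EE\|\nabla f_{n+1}(x_n)\|^2.$$
Under (B), $F_n$ is the expected excess risk of the last iterate. Our bounds for $F_n$ and $G_n$ use only $f_1,\dots,f_{n+1}$, so (A) includes sampling without replacement from a finite family. Random projections correspond to $f_k=\frac12\dist(\cdot,C_k)^2$ and $\eta=\beta=1$, in which case $G_n=2F_n=\EE\dist(x_n,C_{n+1})^2$.

Let us recall the earlier work. For random affine projections, Evron et al.\ obtained a rate $O(n^{-1})$ with a constant depending on the dimension \cite{EMWSS22}, and later a dimension-free rate $O(n^{-1/4})$ \cite{ELS25}. For noiseless least squares, Varre, Pillaud-Vivien and Flammarion \cite{VPF21} obtained $O(n^{-1}\log n)$ by shrinking the step size logarithmically with $n$. For general smooth convex functions, Attia, Schliserman, Sherman and Koren \cite{ASSK25} proved that, up to logarithmic factors and constants depending on $\kappa$,
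\begin{equation}\label{eq:known}
F_n\lesssim n^{\kappa/2}\bigg(\frac{D^2}{\eta n}+\eta\sigma^2\bigg);
\end{equation}
see also \cite{GCKP25}. For projections their result gives $O(n^{-1/2})$, and they left open whether this can be improved. Derezi\'nski and Dong \cite{DD26} improved it to $O(n^{-3/4})$ for quadratic functions and independent samples. These are the best dimension-free bounds known to us. The standard lower bound is of order $n^{-1}$.

The purpose of this paper is to close the polynomial gap and to decide when the rate $n^{-1}$ holds without any loss. In Theorem~\ref{thm:quad} we prove that for quadratic functions there is no loss at all. In particular, $G_n\le2D^2/(n+1)$ for affine sets, which is optimal up to a factor of $2$. In Theorem~\ref{thm:convex} we show that for general convex functions the factor $n^{\kappa/2}$ in \eqref{eq:known} may be replaced by $\log(n)^3$, and that $G_n\lesssim D^2n^{-1}\log(n)^2$ for projections onto convex sets. Finally, in Theorem~\ref{thm:lower} we construct polytopes for which $G_n\gtrsim D^2n^{-1}\log(n)$. Thus the exponent is $1$ in all cases, but the rate $n^{-1}$ itself is true for affine sets and false for convex sets. We do not determine the exact power of the logarithm in the convex case.

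The proofs of the upper bounds have parallels with that of the Hilbert space Katznelson-Tzafriri theorem of Ng and Seifert \cite[Th.~2.3]{NS20}. They rewrite $T^n(I-T)x$ as an average over the positions at which the product $T^n$ may be cut. The high-frequency part of this average is estimated by the Cauchy-Schwarz inequality against an $\ell^2$-bound special to Hilbert spaces, and the low-frequency part is handled separately. Here exchangeability takes the place of the semigroup law, and the dissipation of $\|\cdot\|^2$ along the product takes the place of Parseval's theorem. We use a version of the averaging step in Section~\ref{sec:quad}, and the dyadic decomposition in Section~\ref{sec:convex} resembles the frequency splitting. Deleting or changing samples is a familiar device in the theory of algorithmic stability \cite{BE02,HRS16}, and summing over all deletions is in the spirit of Russo's formula \cite{Rus81}. The last step in the proof of Theorem~\ref{thm:convex} is due to Shamir and Zhang \cite{SZ13}.

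We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, which in Section~\ref{sec:convex} depends only on a positive lower bound for $2-\kappa$ and in Section~\ref{sec:lower} is absolute. We let $\NN=\{1,2,\dots\}$, $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$. Random functions are assumed to be jointly measurable in the point and the sample, and all Hilbert spaces are real.

\section{An optimal upper bound in the quadratic case}\label{sec:quad}

We first record the elementary limit on what can be achieved.

\begin{prp}\label{prp:lb}
For each $n\ge1$ there are random subspaces of $\RR$, sampled without replacement, for which $G_n=D^2/(n+1)$. With independent sampling one can have $G_n\ge D^2/(e(n+1))$.
\end{prp}

\begin{proof}
Take $x_*=0$ and sample uniformly from a list consisting of $\{0\}$ and $n$ copies of $\RR$. Then $G_n/D^2$ is the probability that $\{0\}$ is first drawn at step $n+1$.
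\end{proof}

Suppose now that
\begin{equation}\label{eq:quad}
f_k(x)=\frac1{2\eta}\langle A_k(x-x_*),x-x_*\rangle+\langle g_k,x-x_*\rangle,
\end{equation}
where $A_k$ is self-adjoint with $0\le A_k\le\kappa I$ and $g_k=\nabla f_k(x_*)$. The matching upper bound rests on a deterministic inequality for the total effect of deleting one factor from a product.

\begin{lem}\label{lem:delete}
Let $A_1,\dots,A_N$ be self-adjoint operators such that $0\le A_k\le\kappa I$, where $\kappa<2$, and let $T_k=I-A_k$. Given $y_0\in X$, let $y_k=T_k\cdots T_1y_0$ and $y^{(k)}=T_N\cdots T_{k+1}y_{k-1}$. Then
$$\sum_{k=1}^N\big(\|y^{(k)}\|^2-\|y_N\|^2\big)\le\frac{1+\kappa}{2-\kappa}\|y_0\|^2.$$
\end{lem}

\begin{proof}
Since $A_k^2\le\kappa A_k$, we have
\begin{equation}\label{eq:diss}
\|y\|^2-\|T_ky\|^2\ge(2-\kappa)\|A_k^{1/2}y\|^2,\quad y\in X.
\end{equation}
In particular, each $T_k$ is a contraction. Define the backward orbit by $z_N=y_N$ and $z_{k-1}=T_kz_k$, and let $Q=\|y_0\|^2-\|y_N\|^2$. Summing \eqref{eq:diss} along the two orbits gives the $\ell^2$-bounds
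$$\sum_{k=1}^N\|A_k^{1/2}y_{k-1}\|^2\le\frac{Q}{2-\kappa}\quad\mbox{and}\quad\sum_{k=1}^N\|A_k^{1/2}z_k\|^2\le\frac{\|y_N\|^2}{2-\kappa}.$$
Now $d_k=y^{(k)}-y_N$ is equal to $T_N\cdots T_{k+1}A_ky_{k-1}$, and hence
$$\|d_k\|^2\le\kappa\|A_k^{1/2}y_{k-1}\|^2,\qquad\langle d_k,y_N\rangle=\langle A_k^{1/2}y_{k-1},A_k^{1/2}z_k\rangle.$$
By the Cauchy-Schwarz inequality the sum in question is
$$\sum_{k=1}^N\big(\|d_k\|^2+2\langle d_k,y_N\rangle\big)\le\frac{\kappa Q+2Q^{1/2}\|y_N\|}{2-\kappa}.$$
It remains to note that $Q\le\|y_0\|^2$ and $2Q^{1/2}\|y_N\|\le Q+\|y_N\|^2=\|y_0\|^2$.
\end{proof}

\begin{thm}\label{thm:quad}
Suppose that the functions $f_k$ have the form \eqref{eq:quad}, and let $n\ge0$.
\begin{enumerate}
\item[\textup{(i)}] If \textup{(A)} holds, then
$$F_n\le\frac{1+\kappa}{2(2-\kappa)^2}\,\frac{D^2}{\eta(n+1)}.$$
In particular, for projections onto closed affine subspaces,
$$\EE\dist(x_n,C_{n+1})^2\le\frac{2D^2}{n+1}.$$
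\item[\textup{(ii)}] If \textup{(B)} holds, then
$$F_n\le\frac{1+\kappa}{(2-\kappa)^2}\,\frac{D^2}{\eta(n+1)}+\frac{\eta\sigma^2}{2-\kappa}.$$
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation of Lemma~\ref{lem:delete} with $N=n+1$ and $y_0=x_0-x_*$. By exchangeability each $y^{(k)}$ has the same distribution as $y_n$. Hence
$$\EE\|y_n\|^2-\EE\|y_{n+1}\|^2=\frac1{n+1}\sum_{k=1}^{n+1}\EE\big(\|y^{(k)}\|^2-\|y_{n+1}\|^2\big),$$
and Lemma~\ref{lem:delete} together with \eqref{eq:diss} yields
\begin{equation}\label{eq:bias}
\EE\|A_{n+1}^{1/2}y_n\|^2\le\frac{1+\kappa}{(2-\kappa)^2}\,\frac{D^2}{n+1}.
\end{equation}
Under (A) we have $y_n=x_n-x_*$ and the left-hand side is $2\eta F_n$. This proves (i).

Under (B) we have $x_n-x_*=y_n-\eta w$, where $w=\sum_{k=1}^nT_n\cdots T_{k+1}g_k$. The linear term in $f_{n+1}(x_n)$ has mean zero, so
$$F_n\le\eta^{-1}\EE\|A_{n+1}^{1/2}y_n\|^2+\eta\,\EE\|A_{n+1}^{1/2}w\|^2.$$
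Each $g_k$ is centred and independent of all later samples, so the cross terms in the last expectation vanish. Relabelling the samples and summing \eqref{eq:diss}, we obtain
$$\EE\|A_{n+1}^{1/2}w\|^2=\sum_{j=1}^{n}\EE\|A_{j+1}^{1/2}T_j\cdots T_2g_1\|^2\le\frac{\sigma^2}{2-\kappa}.$$
Combining this with \eqref{eq:bias} proves (ii).
\end{proof}

\begin{ex}
Let $Ax=b$ be a linear system with a solution $x_*$. At each step the randomised Kaczmarz method projects onto the hyperplane of one equation, chosen with probability proportional to the squared norm of the corresponding row. If $\|A\|_F$ denotes the Frobenius norm, then Theorem~\ref{thm:quad} gives
$$\EE\|Ax_n-b\|^2\le\frac{2\|A\|_F^2\|x_0-x_*\|^2}{n+1},\quad n\ge0.$$
\end{ex}

\begin{rem}\label{rem:forget}
In continual learning one is also interested in the \emph{forgetting}, which is the residual on the sets already visited. As in \cite{ELS25}, it can be bounded in terms of $G_n$. Consider projections onto an exchangeable sequence of closed convex sets containing $x_*$, and let $x^{(k)}$ be the result of $n+1$ steps with the $k$th step deleted. Then $\|x^{(k)}-x_{n+1}\|\le\|x_k-x_{k-1}\|$ and $\EE\dist(x^{(k)},C_k)^2=G_n$. Theorem~\ref{thm:classical} and Minkowski's inequality give
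$$\frac1{n+1}\sum_{k=1}^{n+1}\EE\dist(x_{n+1},C_k)^2\le\bigg(G_n^{1/2}+\frac{D}{(n+1)^{1/2}}\bigg)^2.$$
For affine sets the right-hand side is at most $6D^2/(n+1)$.
\end{rem}

\section{General convex functions}\label{sec:convex}

The backward orbit in Lemma~\ref{lem:delete} has no counterpart for non-linear maps. Instead we delete a whole block of $s$ samples. This moves the iterate by an amount of order $s^{1/2}$ rather than $s$, and it leads to an $\ell^2$-bound for the differences of the sequence $(G_k^{1/2})$ at every scale. We write
$$\cE_n=\frac{D^2}{\eta n}+\eta\sigma^2,\quad n\ge1.$$

\begin{thm}\label{thm:convex}
Suppose that \textup{(A)} or \textup{(B)} holds. Then, for all $n\ge1$,
\begin{align}
G_n&\lesssim\sigma^2+\beta\cE_n\log(2n)^2,\label{eq:G}\\
F_n&\lesssim\cE_n+\eta\sigma^2\log(2n)+\kappa\cE_n\log(2n)^3.\label{eq:F}
\end{align}
In particular, for projections onto an exchangeable sequence of closed convex sets containing $x_*$,
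$$\EE\dist(x_n,C_{n+1})^2\lesssim\frac{\log(2n)^2}{n}D^2.$$
\end{thm}

\begin{proof}
A convex function $f$ with $\beta$-Lipschitz gradient satisfies
\begin{equation}\label{eq:coco}
f(z)\ge f(x)+\langle\nabla f(x),z-x\rangle+\frac1{2\beta}\|\nabla f(x)-\nabla f(z)\|^2
\end{equation}
for all $x,z\in X$; see \cite[Th.~18.15]{BC17}. Write $Tx=x-\eta\nabla f(x)$ and $\Delta=\|\nabla f(x)-\nabla f(z)\|$. Expanding the squares, we deduce that
\begin{align}
\|Tx-z\|^2&\le\|x-z\|^2+2\eta\big(f(z)-f(x)\big)+\eta^2\|\nabla f(x)\|^2-\frac{\eta^2}{\kappa}\Delta^2,\label{eq:one}\\
\|Tx-Tz\|^2&\le\|x-z\|^2-\frac{\eta(2-\kappa)}{\beta}\Delta^2.\label{eq:two}
\end{align}
We shall also use the elementary inequality
\begin{equation}\label{eq:elem}
(r+c)^2-\lambda r^2\le\frac{\lambda}{\lambda-1}c^2,\quad r,c\in\RR,\ \lambda>1.
\end{equation}
Let $a_k=G_k^{1/2}$ and $r_k=(\EE\|\nabla f_{k+1}(x_k)-\nabla f_{k+1}(x_*)\|^2)^{1/2}$. Under either hypothesis $\EE\langle\nabla f_{k+1}(x_*),x_k-x_*\rangle=0$, so \eqref{eq:coco} and Minkowski's inequality give
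\begin{equation}\label{eq:basic}
r_k^2\le2\beta F_k,\qquad a_k\le r_k+\sigma,\qquad G_k\le4\beta F_k+2\sigma^2.
\end{equation}

We begin with the averaged estimate. By \eqref{eq:one} with $z=x_*$, followed by \eqref{eq:basic} and \eqref{eq:elem},
$$\begin{aligned}
\EE\|x_{k+1}&-x_*\|^2-\EE\|x_k-x_*\|^2\\
&\le-(2-\kappa)\eta F_k+\eta^2\Big((r_k+\sigma)^2-\Big(\frac12+\frac1\kappa\Big)r_k^2\Big)\\
&\le-(2-\kappa)\eta F_k+\frac{2+\kappa}{2-\kappa}\eta^2\sigma^2.
\end{aligned}$$
Summing over $k$ and using \eqref{eq:basic} again, we obtain
\begin{equation}\label{eq:avg}
\frac1n\sum_{k=0}^nF_k\lesssim\cE_n,\qquad\frac1n\sum_{k=0}^nG_k\lesssim\sigma^2+\beta\cE_n.
\end{equation}

Next we estimate the displacement over a block. Let $0\le p\le k\le n$. By exchangeability $(x_p,f_{k+1})$ has the same distribution as $(x_p,f_{p+1})$. Hence \eqref{eq:one} with $z=x_p$ gives
\begin{equation}\label{eq:inc}
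\EE\|x_{k+1}-x_p\|^2-\EE\|x_k-x_p\|^2\le2\eta(F_p-F_k)+\eta^2G_k-\frac{\eta^2}\kappa d^2,
\end{equation}
where $d=(\EE\|\nabla f_{k+1}(x_k)-\nabla f_{k+1}(x_p)\|^2)^{1/2}$. We have both $a_k\le d+a_p$ and $a_k\le r_k+\sigma$. So $a_k\le r+c$ for $r=\frac12(r_k+d)$ and $c=\frac12(a_p+\sigma)$. Moreover,
$$2\eta F_k+\frac{\eta^2}{\kappa}d^2\ge\frac{\eta^2}{\kappa}(r_k^2+d^2)\ge\frac{2\eta^2}{\kappa}r^2.$$
By \eqref{eq:elem} with $\lambda=2/\kappa$, the right-hand side of \eqref{eq:inc} is at most $2\eta F_p+2\eta^2c^2/(2-\kappa)$. By \eqref{eq:basic} this is $\lesssim\eta(F_p+\eta\sigma^2)$. In view of \eqref{eq:avg} we may fix $p\le n/2$ such that $F_p\lesssim\cE_n$, and then
\begin{equation}\label{eq:disp}
\EE\|x_{p+s}-x_p\|^2\lesssim s\eta\cE_n,\quad1\le s\le n-p.
\end{equation}

We now delete the samples $f_{p+1},\dots,f_{p+s}$. That is, we let $z_p=x_p$ and
$$z_{k+1}=z_k-\eta\nabla f_{k+s+1}(z_k),\quad p\le k\le n-s.$$
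The pair $(z_k,f_{k+s+1})$ has the same distribution as $(x_k,f_{k+1})$. By the reverse triangle inequality,
$$(a_{k+s}-a_k)^2\le\EE\|\nabla f_{k+s+1}(x_{k+s})-\nabla f_{k+s+1}(z_k)\|^2.$$
The points $x_{k+s}$ and $z_k$ are updated using the same function, so we may sum \eqref{eq:two} along the two orbits. Together with \eqref{eq:disp} this gives the required $\ell^2$-bound
\begin{equation}\label{eq:l2}
\sum_{k=p}^{n-s}(a_{k+s}-a_k)^2\lesssim s\beta\cE_n,\quad1\le s\le n-p.
\end{equation}

To recover $a_n$ we split it into dyadic frequency bands. Let $J$ be the largest integer such that $2^J\le n-p+1$, so that $2^J>n/4$. For $0\le j\le J$ let $m_j=2^{-j}\sum_{0\le i<2^j}a_{n-i}$. Then
$$a_n=m_J+\sum_{j=0}^{J-1}(m_j-m_{j+1}).$$
The low-frequency part satisfies $m_J^2\lesssim\sigma^2+\beta\cE_n$ by \eqref{eq:avg}. For $j<J$ and $s=2^j$, the Cauchy-Schwarz inequality and \eqref{eq:l2} give
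$$|m_j-m_{j+1}|=\frac1{2s}\bigg|\sum_{k=n-2s+1}^{n-s}(a_{k+s}-a_k)\bigg|\lesssim(\beta\cE_n)^{1/2}.$$
Since $J\lesssim\log(2n)$, this proves \eqref{eq:G}.

Finally we pass to function values, following \cite{SZ13}. Let $G^*=\max_{n/2\le k\le n}G_k$ and $S_j=j^{-1}\sum_{k=n-j+1}^nF_k$. For $1\le j\le n/2$, summing \eqref{eq:inc} with $p=n-j$ over $p\le k\le n$ shows that $F_{n-j}\ge S_{j+1}-\frac12\eta G^*$. Therefore
$$jS_j=(j+1)S_{j+1}-F_{n-j}\le jS_{j+1}+\frac{\eta G^*}{2}.$$
It follows that
$$F_n=S_1\le S_{\lfloor n/2\rfloor+1}+\frac{\eta G^*}{2}(1+\log n).$$
The first term is $\lesssim\cE_n$ by \eqref{eq:avg}, and $G^*\lesssim\sigma^2+\beta\cE_n\log(2n)^2$ by \eqref{eq:G}. This proves \eqref{eq:F}.
\end{proof}

\begin{rem}
For fixed $\kappa$, the bound \eqref{eq:F} improves on \eqref{eq:known} by a power of $n$. If the step size is tuned so that $\kappa=O(1/\log n)$, then $n^{\kappa/2}$ is bounded and we claim no improvement. By Remark~\ref{rem:forget}, the forgetting for projections onto convex sets is also $O(D^2n^{-1}\log(n)^2)$.
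\end{rem}

\section{Necessity of a logarithmic factor}\label{sec:lower}

It is natural to ask whether the logarithms in Theorem~\ref{thm:convex} could be removed altogether, as they are in Theorem~\ref{thm:quad}. They cannot.

\begin{thm}\label{thm:lower}
There exists $c>0$ with the following property. For all sufficiently large $n$ and all $N\ge n$, there are convex polytopes $K_1,\dots,K_N$ in a Euclidean space, all containing $0$, and a point $x_0\ne0$ such that, for every choice of distinct indices $i_1,\dots,i_n$, the successive projections $x_k$ of $x_{k-1}$ onto $K_{i_k}$ satisfy
$$\dist(x_{n-1},K_{i_n})^2\ge c\,\frac{\log n}{n}\|x_0\|^2.$$
\end{thm}

This applies directly to sampling without replacement. For independent uniform sampling take $N=n^2$, so that the first $n$ indices are distinct with probability at least $\frac12$. In both cases $G_{n-1}\gtrsim D^2n^{-1}\log n$. Taking $f_k=\frac1{2\eta}\dist(\cdot,K_{i_k})^2$, we see that the bound $F_n=O(D^2/(\eta n))$ fails for smooth convex functions whenever $1\le\kappa<2$, even if $\sigma=0$.

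As is usual in worst-case analysis \cite{THG17}, we prescribe the iterates first and build the sets from them. The logarithmic lower bounds of \cite{HLPR19} concern non-smooth objectives and use a different construction. The main component of our iterates is a logarithmic peak travelling towards an absorbing boundary. Such a motion is not a gradient flow, and the obstruction is an antisymmetric kernel. We cancel this kernel using small vectors attached to the most recently sampled indices.

For curves $\varphi,\psi$ in a Hilbert space we write
$$(\varphi\wedge\psi)(t,t')=\langle\varphi(t),\psi(t')\rangle-\langle\psi(t),\varphi(t')\rangle.$$
The following lemma provides the continuous-time model.

\begin{lem}\label{lem:model}
There exists $b_0\ge2$ such that the following holds for all sufficiently large $J$. Let $\ep=e^{-J}$, $I=[-1,-\ep]$ and $b(t)=b_0+J^{-1/2}\log(1/|t|)$. There are Hilbert spaces $Y,Z$, a $C^1$-curve $W\colon I\to Y$ and curves $\varphi,\psi\colon I\to Z$ such that, for all $t,t'\in I$:
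\begin{enumerate}
\item[\textup{(i)}] $\|W(-1)\|\le1$ and $\|\varphi(t)\|,\|\psi(t)\|\le b(t)/50$;
\item[\textup{(ii)}] $W,\dot W,b,\varphi,\psi$ have supremum norms and Lipschitz constants at most $e^{4J}$;
\item[\textup{(iii)}] $\langle\dot W(t),W(t)\rangle+\frac12b(t)^2\le b_0^2$;
\item[\textup{(iv)}] $\langle\dot W(t),W(t)-W(t')\rangle+\frac12b(t)(b(t)-b(t'))+\frac1{60}(\varphi\wedge\psi)(t,t')\le\frac1{16}|t-t'|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu=10^5$, $\gamma=J^{-1/2}$ and $\mu=(2\nu+2)^{1/2}\gamma$. Fix smooth even functions $\ell$ and $\chi$ such that $\ell(v)=-\log|v|$ for $|v|\ge1$, $\chi=1$ on $[-3,3]$, and $\chi=0$ outside $[-4,4]$. Define
$$\rho(v)=\mu\chi(v)\big(J+\ell(v/\ep)\big),\quad v\in\RR.$$
Then $\rho(v)=\mu\log(1/|v|)$ for $\ep\le|v|\le3$. Moreover $\|\rho\|_{L^2}\lesssim\mu$, and $|\rho^{(j)}(v)|\lesssim\mu(\ep+|v|)^{-j}$ for $j=1,2$. Let $Y=L^2(0,\infty)$ and $W(t)=\rho(t+\cdot)$. Then $\|W(-1)\|\le1$ for large $J$, and
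$$\langle\dot W(t),W(t)\rangle=-\tfrac12\rho(t)^2\le-\gamma^2\log(|t|)^2.$$
This gives (iii), whatever the value of $b_0$.

Let $\widehat\rho(\omega)=\int e^{-i\omega v}\rho(v)\,\dd v$, and consider the measures on $(0,\infty)$ given by
$$\dd m_1=\frac{\omega|\widehat\rho(\omega)|^2}{\pi}\,\dd\omega,\qquad\dd m_2=\frac{4\nu\omega}{\pi(\nu^2+\omega^2)^2}\,\dd\omega.$$
Plancherel's theorem and the inversion formula for the sine transform give
\begin{equation}\label{eq:sine}
\begin{aligned}
\int_0^\infty\sin(\omega h)\,\dd m_1(\omega)&=\int_\RR\rho'(v)\big(\rho(v+h)-\rho(v)\big)\,\dd v,\\
\int_0^\infty\sin(\omega u)\,\dd m_2(\omega)&=ue^{-\nu|u|}.
\end{aligned}
\end{equation}
The total mass of $m_2$ is $2/(\pi\nu)$. The total mass of $m_1$ is the Dirichlet integral of the harmonic extension of $\rho$ to the upper half-plane. Comparing with the radial extension, we find that
$$m_1(0,\infty)\le\pi\int_0^\infty v\rho'(v)^2\,\dd v\lesssim\mu^2J\lesssim1.$$
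We may therefore fix $b_0\ge2$, independently of $J$, such that $60\,m_1(0,\infty)\le b_0^2/5000$.

Let $B(t)=b(t)-2\mu^2/\gamma$, so that $1\le B\le b$ for large $J$. Let $\widetilde m_2$ be the restriction of $m_2$ to $(0,\ep^{-2}]$, let $Z=L^2(m_1)\oplus L^2(\widetilde m_2)$, and define
$$\begin{aligned}
\varphi(t)&=\big(\sqrt{60}\cos(\omega t),\ \sqrt{30}\,B(t)\cos(\omega\log B(t))\big),\\
\psi(t)&=\big(\sqrt{60}\sin(\omega t),\ \sqrt{30}\,B(t)\sin(\omega\log B(t))\big),
\end{aligned}$$
as functions of $\omega$. Then
$$\|\varphi(t)\|^2+\|\psi(t)\|^2\le\frac{b_0^2}{5000}+\frac{60}{\pi\nu}b(t)^2\le\frac{b(t)^2}{2500},$$
which completes the proof of (i). We also have $|\dot b|\le\ep^{-1}$, $\|\rho'\|_{L^2}\lesssim\ep^{-1/2}$, $\|\rho''\|_{L^2}\lesssim\ep^{-3/2}$ and $\int\omega^2\,\dd m_1\lesssim\|\rho'\|_{L^2}\|\rho''\|_{L^2}$. So all of the quantities in (ii) are $O(\ep^{-3})$, and (ii) holds for large $J$.

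It remains to prove (iv). Write
$$h=t'-t,\quad y=\log\frac{|t|}{|t'|},\quad B=B(t),\quad B'=B(t'),\quad u=\log\frac{B'}{B}.$$
Then $B'-B=\gamma y$ and $|u|\le|B'-B|\le|h|/\ep$. Since $BB'\lesssim J$ and $\int_{\ep^{-2}}^\infty\omega\,\dd m_2\lesssim\ep^2$, it follows from \eqref{eq:sine} that
$$\frac{(\varphi\wedge\psi)(t,t')}{60}=\int_\RR\rho'(v)\big(\rho(v+h)-\rho(v)\big)\,\dd v+\frac{BB'}2ue^{-\nu|u|}+O(J\ep|h|).$$
On the other hand,
$$\langle\dot W(t),W(t)-W(t')\rangle=-\int_t^\infty\rho'(v)\big(\rho(v+h)-\rho(v)\big)\,\dd v.$$
On adding these two expressions we are left with the integral over $(-\infty,t)$. For $-2\le v\le t$ both $v$ and $v+h$ lie in $[-3,-\ep]$, where $\rho$ is a pure logarithm. The range $v<-2$ contributes $O(\mu^2|h|)$, both for $\rho$ and for the pure logarithm. Up to an error $O(\mu^2|h|)$, the remaining integral is therefore
$$\mu^2\int_{|t|}^\infty\log\Big(\frac{w}{w-h}\Big)\frac{\dd w}{w}=\mu^2\int_0^y\frac{s}{e^s-1}\,\dd s\le\mu^2\Big(y-\frac{y_-^2}{4}\Big).$$
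Here we substituted $s=\log(w/(w-h))$, and we used that $s/(e^s-1)$ is at most $1$ for $s>0$ and at least $1-s/2$ for $s<0$. By the definition of $B$,
$$\mu^2y+\tfrac12b(t)\big(b(t)-b(t')\big)=-\tfrac12B(B'-B).$$
Hence, up to an error $O((\mu^2+J\ep)|h|)$, the left-hand side of (iv) is at most
$$\frac{BB'}{2}ue^{-\nu|u|}-\frac{B(B'-B)}{2}-\frac{\nu+1}{2}(B'-B)_-^2.$$
Dividing by $BB'/2$, we obtain
\begin{equation}\label{eq:scalar}
ue^{-\nu|u|}-(1-e^{-u})-(\nu+1)(e^u+e^{-u}-2)\mathbf 1_{\{u<0\}}.
\end{equation}
For $u\ge0$ this is non-positive because $ue^{-u}\le1-e^{-u}$. For $u<0$ we have $ue^{-\nu|u|}\le u+\nu u^2$, and each of $u^2$ and $e^{-u}-1+u$ is at most $e^u+e^{-u}-2$. So \eqref{eq:scalar} is again non-positive. Since $\mu^2+J\ep\to0$ as $J\to\infty$, this proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n$ be large and apply Lemma~\ref{lem:model} with $J=\frac1{20}\log n$, so that $e^{4J}=n^{1/5}$. Let $\tau=(1-\ep)/n$ and $t_k=-1+k\tau$ for $0\le k\le n$. Throughout the proof, $k$ and $m$ denote integers between $1$ and $n$. The vectors $w_k=\tau^{-1/2}W(t_k)$ satisfy
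\begin{equation}\label{eq:w}
\begin{aligned}
\langle w_{k-1}-w_k,w_m-w_k\rangle&=\langle\dot W(t_k),W(t_k)-W(t_m)\rangle+O\big(n^{-3/5}|t_k-t_m|\big),\\
\langle w_{k-1}-w_k,-w_k\rangle&=\langle\dot W(t_k),W(t_k)\rangle+O(n^{-3/5}),
\end{aligned}
\end{equation}
by part (ii) of the lemma.

We first define the vectors to be attached to the sampled indices. Let $Z'=\RR\zeta\oplus Z$, where $\zeta$ is a unit vector orthogonal to $Z$, and let
$$q_1=b\zeta+\varphi,\qquad q_2=-\psi,\qquad q_3=\psi-\varphi.$$
With $\lambda=1-n^{-1/2}$ put
$$u_k(r)=\sum_{l=1}^3\lambda^{lr}q_l(t_k),\quad r\ge0,$$
and define $u_0$ in the same way. Let $v_k(0)=-u_k(0)=-b(t_k)\zeta$, and let $v_k(r)=u_{k-1}(r-1)-u_k(r)$ for $r\ge1$. Summing geometric series gives
$$\sum_{r\ge0}\langle v_k(r),u_m(r)\rangle=\sum_{l,j=1}^3\langle p_{lj},q_j(t_m)\rangle,$$
where the vectors
$$p_{lj}=\frac{\lambda^jq_l(t_{k-1})-q_l(t_k)}{1-\lambda^{l+j}}=-\frac{j}{l+j}q_l(t_k)+O(n^{-3/10})$$
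do not depend on $m$. Now $\frac j{l+j}=\frac12+\frac12\frac{j-l}{j+l}$ and $q_1+q_2+q_3=b\zeta$. Moreover,
$$\tfrac13\,q_1\wedge q_2+\tfrac12\,q_1\wedge q_3+\tfrac15\,q_2\wedge q_3=\big(-\tfrac13+\tfrac12-\tfrac15\big)\varphi\wedge\psi=-\tfrac1{30}\,\varphi\wedge\psi.$$
Hence
$$-\sum_{l,j=1}^3\frac j{l+j}\langle q_l(t),q_j(t')\rangle=-\tfrac12b(t)b(t')+\tfrac1{60}(\varphi\wedge\psi)(t,t').$$
Since $(\varphi\wedge\psi)(t,t)=0$, we conclude that
\begin{equation}\label{eq:u}
\begin{aligned}
\sum_{r\ge0}\langle v_k(r),u_m(r)-u_k(r)\rangle&=\tfrac12b(t_k)\big(b(t_k)-b(t_m)\big)\\
&\quad+\tfrac1{60}(\varphi\wedge\psi)(t_k,t_m)+O\big(n^{-1/10}|t_k-t_m|\big),\\
\sum_{r\ge0}\langle v_k(r),-u_k(r)\rangle&=\tfrac12b(t_k)^2+O(n^{-1/10}).
\end{aligned}
\end{equation}

We shall also need a rearrangement inequality. For every injective map $\pi$ from a subset $E$ of $\NN$ into $\NN$, we claim that
\begin{equation}\label{eq:rearr}
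\sum_{r\in E}\langle v_k(r),u_m(\pi(r))\rangle\le\sum_{r\ge1}\langle v_k(r),u_m(r)\rangle.
\end{equation}
To see this, note that for $i,j\ge1$ we have
$$\begin{aligned}
u_m(j)-u_m(j+1)&=\sum_{l=1}^3\lambda^{lj}(1-\lambda^l)q_l(t_m),\\
v_k(i)-v_k(i+1)&=\sum_{l=1}^3\lambda^{l(i-1)}(1-\lambda^l)\big((1-\lambda^l)q_l(t_k)+O(n^{-4/5})\big).
\end{aligned}$$
We now use part (i) of the lemma, the inequality $1-\lambda^l\le l(1-\lambda)$ and the fact that $b\ge1$. They show that the first vector is a positive multiple of $\zeta+z$ with $\|z\|\le\frac9{50}$, and that the second is a positive multiple of $\zeta+z'$ with $\|z'\|\le\frac{23}{50}+O(n^{-3/10})$. For large $n$ both vectors make an angle of at most $30^\circ$ with $\zeta$, so their inner product $c_{ij}$ is non-negative. All the sequences involved decay geometrically, and
$$\langle v_k(r),u_m(r')\rangle=\sum_{i\ge r}\sum_{j\ge r'}c_{ij},\quad r,r'\ge1.$$
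The left-hand side of \eqref{eq:rearr} is therefore
$$\sum_{i,j\ge1}c_{ij}\,\#\{r\in E:r\le i,\ \pi(r)\le j\}\le\sum_{i,j\ge1}c_{ij}\min\{i,j\},$$
and the last sum is the right-hand side of \eqref{eq:rearr}.

We can now write down the iterates. By a \emph{word} we mean a sequence $\bi=(i_1,\dots,i_k)$ of at most $n$ distinct elements of $\{1,\dots,N\}$, possibly empty. We extend it to the left by setting $i_r=r$ for $r\le0$. Let $(e_i)$ be the standard basis of $\ell^2(\ZZ)$, let $\theta(r)=1-r/(2n)$ and let $M=8b_0^2+17$. To a word $\bi$ of length $k$ we assign the vector
$$x_\bi=\bigg(w_k,\ \sum_{r\ge0}e_{i_{k-r}}\otimes u_k(r),\ \sum_{r=0}^{k-1}\theta(r)e_{i_{k-r}},\ \frac{Mn-k}{\sqrt{8n}}\bigg)$$
in $Y\oplus\ell^2(\ZZ;Z')\oplus\ell^2(\ZZ)\oplus\RR$. The same formula with $k=0$ defines the vector assigned to the empty word, which we take to be $x_0$. Then $0<\|x_0\|^2\lesssim n$. There are only finitely many words, so all these vectors lie in a finite-dimensional subspace. Let $K_i$ be the convex hull of $0$ and the vectors $x_\bj$ for which the last letter of $\bj$ is $i$.

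Let $\bi$ be a word of length $k\ge1$, and let $\bi^-$ be obtained by removing its last letter. We claim that $x_\bi$ is the projection of $x_{\bi^-}$ onto $K_{i_k}$. The difference $\delta=x_{\bi^-}-x_\bi$ is
$$\delta=\bigg(w_{k-1}-w_k,\ \sum_{r\ge0}e_{i_{k-r}}\otimes v_k(r),\ -e_{i_k}+\frac1{2n}\sum_{r=1}^{k-1}e_{i_{k-r}},\ \frac1{\sqrt{8n}}\bigg).$$
It suffices to show that $\langle\delta,-x_\bi\rangle\le0$, and that $\langle\delta,x_\bj-x_\bi\rangle\le0$ for every word $\bj$ ending in $i_k$. By \eqref{eq:w}, \eqref{eq:u} and part (iii) of the lemma, for large $n$ we have
$$\langle\delta,-x_\bi\rangle\le(b_0^2+1)+1-\frac{M-1}{8}=0.$$

Now let $\bj$ have length $m$ and suppose that $j_m=i_k$. For $r\ge1$, if the letter $i_{k-r}$ occurs in the extended word $\bj$, define $\pi(r)$ by $j_{m-\pi(r)}=i_{k-r}$. The letters of each extended word are distinct, so $\pi$ is an injective map from a subset of $\NN$ into $\NN$. By \eqref{eq:rearr}, the second component contributes at most $\sum_{r\ge0}\langle v_k(r),u_m(r)-u_k(r)\rangle$ to $\langle\delta,x_\bj-x_\bi\rangle$. By \eqref{eq:w}, \eqref{eq:u} and part (iv) of the lemma, the first two components together contribute at most
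$$\Big(\frac1{16}+O(n^{-1/10})\Big)|t_k-t_m|\le\frac{|k-m|}{8n}$$
for large $n$. In the third component the coefficient of $e_{i_k}$ in $x_\bj-x_\bi$ is zero. Since $\theta$ is decreasing and at least $\frac12$ on $[0,n]$, this component contributes at most
$$\frac1{2n}\bigg(\sum_{r=1}^{\min\{k,m\}-1}\theta(r)-\sum_{r=1}^{k-1}\theta(r)\bigg)\le-\frac{(k-m)_+}{4n}.$$
The fourth component contributes exactly $(k-m)/(8n)$. As $|k-m|+(k-m)=2(k-m)_+$, the total is non-positive, and the claim is proved.

It follows by induction that, for distinct indices $i_1,\dots,i_n$, the $k$th iterate is $x_{(i_1,\dots,i_k)}$. Hence
$$\dist(x_{n-1},K_{i_n})^2\ge\|v_n(0)\|^2=b(-\ep)^2\ge J=\frac{\log n}{20}.$$
Since $\|x_0\|^2\lesssim n$, the theorem follows.
\end{proof}

We end by placing the three main results side by side. Let $\Gamma_{\mathrm{aff}}(n)$ and $\Gamma_{\mathrm{conv}}(n)$ denote the suprema of $\EE\dist(x_n,C_{n+1})^2/D^2$ over random closed affine and closed convex sets, respectively, containing $x_*$, in any dimension. Whether the samples are taken to be independent or merely exchangeable, we have shown that for large $n$
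$$\frac1{e(n+1)}\le\Gamma_{\mathrm{aff}}(n)\le\frac2{n+1}\qquad\mbox{and}\qquad\frac{\log n}{n}\lesssim\Gamma_{\mathrm{conv}}(n)\lesssim\frac{\log(n)^2}{n}.$$
The polytopes in Theorem~\ref{thm:lower} depend on $n$, as does their dimension. The exact power of the logarithm in $\Gamma_{\mathrm{conv}}(n)$ remains open, and so does the question of whether a logarithm is needed for step sizes $\eta<1/\beta$.

\end{document}
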